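\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[A short proof of cutoff for RCM]{Cutoff for the Random-Cluster model without Information Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the FK-dynamics for the random-cluster model on $(\Z/n\Z)^d$. Ganguly and Seo proved that, for $p$ below a threshold depending only on $d$ and for every $q>1$, it exhibits cutoff at $\frac{d}{2\lambda_\infty}\log n$ with a window of size $O(\log\log n)$, where $\lambda_\infty$ is the limit of the spectral gaps. We give a short, self-contained proof of this theorem. The core of the original argument is an $L^2$-mixing bound obtained by information percolation. Here that bound follows from H\"older's inequality, a count of connected sets, and the Riesz--Thorin theorem. A single independent site percolation in space-time supplies all the geometric estimates.
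\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

The heat-bath dynamics of the random-cluster model changes one edge at a time, but the outcome of an update can depend on edges arbitrarily far away. Ganguly and Seo \cite{GS} showed that for small $p$ this chain reaches equilibrium abruptly, and they located the time at which it does so. This article gives a short proof of their theorem.

\subsection{Random-cluster model (RCM)}
Fix $d\ge2$. For $n\ge4$ let $E_n$ be the edge set of the torus $\Lambda_n=(\Z/n\Z)^d$, and write $N=|E_n|=dn^d$. A configuration is a set $x\subset E_n$, whose elements are called \emph{open} edges; we write $x(e)$ for the indicator of $e\in x$. Given $p\in(0,1)$ and $q>1$, the random-cluster measure is
\[
\mu_n(x)\propto p^{|x|}(1-p)^{N-|x|}q^{c(x)},
\]
where $c(x)$ counts the connected components of $(\Lambda_n,x)$. See \cite{Gr} for background.

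\subsection{FK-dynamics}
Each edge is resampled at rate one from its conditional law given all the others. Thus it becomes open with probability $p$ if its endpoints are joined by an open path avoiding it, and otherwise with probability
\[
p^*=\frac{p}{p+q(1-p)}<p .
\]
This chain is reversible with respect to $\mu_n$. We denote its semigroup by $P_t$ and its spectral gap by $\lambda_n$. The Dirichlet form of $x\mapsto x(e)$ is its expected conditional variance given the other edges, which is at most its variance. Hence $\lambda_n\le1$.

\subsection{Mixing and the cutoff phenomenon}
We use three distances:
\begin{gather*}
d_n(t)=\max_x\|P_t(x,\cdot)-\mu_n\|_{\TV},\qquad
\bar d_n(t)=\max_{x,y}\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\TV},\\
\chi_n(t)=\max_x\big\|P_t(x,\cdot)/\mu_n-1\big\|_{L^2(\mu_n)} .
\end{gather*}
They are non-increasing in $t$ and satisfy the standard inequalities (see \cite{LP})
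\begin{equation}\label{std}
e^{-\lambda_nt}\le\bar d_n(t),\qquad d_n(t)\le\bar d_n(t)\le\chi_n(t),\qquad
\chi_n(s+t)\le e^{-\lambda_nt}\chi_n(s).
\end{equation}
For the first, apply $P_t$ to an eigenfunction and compare its maximum with its minimum.

Let $t_{\rm mix}(\varepsilon)=\inf\{t:d_n(t)\le\varepsilon\}$. The chains exhibit \emph{cutoff} \cite{AD} at $t_n$, with window $w_n=o(t_n)$, if $t_{\rm mix}(\varepsilon)=t_n+O_\varepsilon(w_n)$ for every $\varepsilon\in(0,1)$.

\subsection{Main result}

\begin{thm}[{\cite[Theorem 1.1]{GS}}]\label{main}
For every $d\ge2$ there is $p_0=p_0(d)>0$ with the following property. If $0<p<p_0$ and $q>1$, then $\lambda_\infty=\lim_n\lambda_n$ exists and is positive, and there is $C=C(d,p,q)$ such that, with $t_n=\frac{d}{2\lambda_\infty}\log n$,
\[
\lim_{n\to\infty}d_n(t_n-C\log\log n)=1,\qquad
\lim_{n\to\infty}d_n(t_n+C\log\log n)=0 .
\]
In particular, the FK-dynamics exhibits cutoff at $t_n$ with window $O(\log\log n)$.
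\end{thm}

The threshold $p_0$ is given explicitly in \eqref{const} and, as in \cite{GS}, does not depend on $q$. The proof also yields $|\lambda_n-\lambda_\infty|=O(n^{-1}\log n)$, where \cite{GS} has $n^{-1/4+o(1)}$. Beyond elementary facts such as \eqref{std}, we use only Pinsker's inequality and the Riesz--Thorin theorem, both stated where they are needed.

\subsection{Background and related work}
Lubetzky and Sly \cite{LS1} proved cutoff for the Ising model on the torus by reducing the dynamics to a product of chains on small tori. They controlled each factor in $L^2$ by a log-Sobolev inequality. Later they introduced information percolation \cite{LS2}, and Nam and Sly \cite{NS} combined the two methods to treat the Swendsen--Wang dynamics.

For the FK-dynamics, the order of the mixing time away from criticality in the plane is due to Blanca and Sinclair \cite{BS}; see \cite{HS,GhS} for higher dimensions. Ganguly and Seo followed the plan of \cite{NS}. The main part of their paper, \cite[Section 5]{GS}, proves the $L^2$ bound. It builds backward histories, colors their clusters, estimates the probability of a red cluster conditionally on the other histories through a two-step branching process, and applies a lemma of Miller and Peres \cite{MP}. Their proof also imports mixing estimates from \cite{BS} and refers to \cite{LS1} for several later steps.

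More recently, Pedrotti and Salez \cite{PS} bounded the mixing window of a general Markov process in terms of a Poincar\'e inequality for its law at finite times. That criterion does not locate the cutoff, and we know of no verification of its hypothesis for the FK-dynamics. Sly and Yang \cite{SY} obtained both the location and a bounded window for high-temperature Potts Glauber dynamics by refining information percolation. To our knowledge, \cite{GS} contains the only previous proof of Theorem \ref{main}.

\section{Idea of the proof and organization of the article}

\subsection{Graphical construction}
Give each edge an independent rate-one Poisson process of \emph{updates} on $\mathbb R$, and give each update an independent uniform mark $U\in[0,1]$. If $U>p$, the update is \emph{closing}: it closes the edge. If $U\le p^*$, it opens the edge. Otherwise it makes the edge open exactly when its endpoints are joined by an open path avoiding it. This defines the FK-dynamics on any finite graph, from all initial states at once, and it preserves inclusion between configurations.

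Set
\begin{equation}\label{const}
\rho=\frac1{8(12d)^2},\qquad \Delta=\log\frac2\rho,\qquad p_0=\frac{\rho}{2\Delta},\qquad \tau_k=k\Delta .
\end{equation}
We call $(\tau_{k-1},\tau_k]$ \emph{period $k$}. For $i\le m$, let $F_{i,m}(x)$ be the state at time $\tau_m$ of the chain started from $x$ at time $\tau_i$. From now on $p<p_0$ and $q>1$ are fixed, and $C$ denotes constants depending only on $d,p,q$.

\subsection{The key ideas of the proof}
Suppose that the updates are known, and that the final state is determined by the initial state on a set $S$ of edges. Then a set of initial states of measure at least $(p^*)^{|S|}$ leads to that same final state. By H\"older's inequality, the density $h$ of the final state with respect to $\mu_n$ satisfies
\[
\mu_n(h^{1+\delta})\le\bE\,(p^*)^{-\delta|S|}.
\]
An $L^2$ bound would call for $\delta=1$. This asks too much of the tail of $|S|$, because $p^*\to0$ as $q\to\infty$. We take $\delta$ small instead, so that a crude count of connected sets bounds the right side after time $O(\log n)$. Reversibility and interpolation then give an $L^\infty$ bound at a time larger by a factor of order $1/\delta$. We use this bound on tori of side $O(\log^2n)$, so the factor affects only the constant in the window. This argument replaces information percolation, and it is the new step of the proof. The comparison of $L^a$-mixing times by interpolation is itself classical; see Chen and Saloff-Coste \cite{CS}.

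The upper bound on the mixing time then follows from the sparse update support and the reduction to a product chain, both due to Lubetzky and Sly \cite{LS1}. We give a short version of this reduction in full. For the lower bound we count open edges, as is done with the magnetization in \cite{LS2}. The convergence of $\lambda_n$ comes from comparing tori of different sizes, as in \cite{LS1}, though we compare only the probability of a disagreement at one edge.

The burn-in period and the dominating sets $Z_k$ below are taken from \cite{GS}: up to the choice of $\Delta$, our $Z_k$ is their $\Xi_{k-1}$. We view these sets as one site percolation in space-time, in the spirit of \cite{FFG}.

\subsection{Organization of the article}
Section \ref{s:perc} introduces the percolation model, and Section \ref{s:l2} proves the $L^2$ bound. Section \ref{s:prod} bounds $d_n$ from above and below. Section \ref{s:main} shows that the gaps converge and completes the proof.

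\section{An auxiliary percolation model and bounds on disagreements}\label{s:perc}

\subsection{Space-time clusters}

\begin{defn}
For $k\ge0$, let $Z_k$ be the set of edges that, during period $k$, receive either no update or some update that is not closing. A \emph{site} is a pair $(e,k)$ with $k\ge0$. Its \emph{level} is $k$, and it is \emph{occupied} if $e\in Z_k$. Distinct sites $(e,k)$ and $(f,k')$ are adjacent if $|k-k'|\le1$ and the edges $e,f$ are equal or share a vertex. A \emph{cluster} is a connected component of occupied sites. We write $\cC(e,k)$ for the cluster of $(e,k)$, which is empty if that site is not occupied.
\end{defn}

Sites are occupied independently, each with probability at most $e^{-\Delta}+p\Delta\le\rho$. Moreover,
\begin{equation}\label{burn}
F_{k-1,k}(x)\subset Z_k\qquad\text{for all }x\text{ and all }k\ge0 .
\end{equation}
In particular, a chain started from any state at time $-\Delta$ satisfies $X_0\subset Z_0$.

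\begin{lem}\label{count}
For every site $v$ and integer $k\ge1$,
\[
\bP(|\cC(v)|\ge k)\le\sum_{A\ni v,\ |A|\ge k}(2\rho)^{|A|}\le2^{-k},
\]
where the sum is over finite connected sets of sites.
\end{lem}

\begin{proof}
If $|\cC(v)|\ge k$, then some connected $A\ni v$ of size $k$ is occupied, which gives the first inequality. An edge meets $4d-1$ edges, itself included, so a site has fewer than $12d$ neighbors. A connected set of size $a$ containing $v$ is the range of a walk of length $2(a-1)$ from $v$. There are therefore at most $(12d)^{2a}$ such sets, and the sum is at most $\sum_{a\ge k}4^{-a}\le2^{-k}$.
\end{proof}

\subsection{Clusters evolve separately}
This subsection is deterministic. It applies on any finite graph, and with any set of edges in the role of $Z_0$. For a set $K$ of sites, write $K_k=\{e:(e,k)\in K\}$.

\begin{lem}\label{sep}
Let $K$ be a union of clusters, let $0\le i\le m$, and let $x\subset Z_i$. Then $F_{i,m}(x)\cap K_m$ is obtained from $x\cap K_i$ by running, in each period $k=i+1,\dots,m$, the FK-dynamics of the graph with edge set $K_{k-1}\cup K_k$, with the given updates.
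\end{lem}

\begin{proof}
Fix such a $k$ and put $H=K_{k-1}\cup K_k$. By \eqref{burn}, the configuration lies in $Z_{k-1}$ at the start of period $k$ and in $Z_k$ at its end. In between it lies in $Z_{k-1}\cup Z_k$, since edges outside $Z_k$ receive only closing updates.

Because $K$ is a union of clusters, every edge of $Z_{k-1}\cup Z_k$ that shares a vertex with an edge of $H$ belongs to $H$. So an open path between the endpoints of an edge of $H$ stays in $H$, and the configuration on $H$ follows the FK-dynamics of $H$ throughout the period. Since $H\cap Z_{k-1}=K_{k-1}$ and $H\cap Z_k=K_k$, the claim follows by induction on $k$.
\end{proof}

We measure the distance between edges in the line graph, and write $B(e,\ell)$ for the set of edges within distance $\ell$ of $e$, also viewed as a graph.

\begin{cor}\label{local}
\begin{enumerate}
\item Let $0\le i\le m$, and let $K$ be a union of clusters with $K_m=Z_m$. If $x,y\subset Z_i$ agree on $K_i$, then $F_{i,m}(x)=F_{i,m}(y)$.
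\item Consider two graphs, each equipped with sets $X_0\subset Z_0$ and with updates at positive times. Suppose that the ball $B(e,\ell)$, together with these data on it, is the same in both. If $|\cC(e,m)|<\ell$ in one graph, then $X_{\tau_m}(e)$ is the same in both.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), the two configurations lie in $Z_m=K_m$, and they agree there by Lemma \ref{sep}. In (2), if $(e,m)$ is not occupied, both values are $0$. Otherwise $\cC(e,m)$ and its neighboring sites involve only edges of $B(e,\ell)$. It is thus a cluster in both graphs, and Lemma \ref{sep} applies to it.
\end{proof}

A ball of radius at most $n/4$ in $\Lambda_n$ is isomorphic to the ball of the same radius in $\Z^d$. So part (2) allows us to compare different tori.

\subsection{Estimates on disagreements}
Let $X^+$ and $X^-$ be the chains on $\Lambda_n$ started at time $0$ from $Z_0$ and from $\emptyset$, respectively. Then $X^-_t\subset X^+_t$. Define
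\[
u_n(m)=\bP\big(X^+_{\tau_m}(e)\ne X^-_{\tau_m}(e)\big)=\bE X^+_{\tau_m}(e)-\bE X^-_{\tau_m}(e),
\]
which by symmetry does not depend on $e$.

\begin{lem}\label{dis}
For all $m\ge0$ and $n'\ge n\ge4$:
\begin{enumerate}
\item $N^{-1}e^{-\lambda_n\tau_{m+1}}\le u_n(m)\le\bar d_n(\tau_m)$;
\item $\lambda_n\ge(\log2)/\Delta$;
\item $|u_n(m)-u_{n'}(m)|\le2^{1-n/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{burn} and monotonicity, every chain started at time $-\Delta$ lies between $X^-$ and $X^+$ from time $0$ on. Hence $\bar d_n(\tau_{m+1})\le Nu_n(m)$, and \eqref{std} gives the lower bound. For the upper bound, condition on $Z_0$.

(2) By Lemma \ref{sep}, a disagreement at $e$ at time $\tau_m$ requires $\cC(e,m)$ to reach level $0$. So $u_n(m)\le2^{-m-1}$ by Lemma \ref{count}. Now let $m\to\infty$ in (1).

(3) Use the same updates on $B(e,\lfloor n/4\rfloor)$ in both tori. By Corollary \ref{local}(2), the pair $X^\pm_{\tau_m}(e)$ is the same in both unless $|\cC(e,m)|\ge\lfloor n/4\rfloor$. Apply Lemma \ref{count}.
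\end{proof}

\section{\texorpdfstring{$L^2$}{L2}-mixing by interpolation}\label{s:l2}

The result of this section plays the role of \cite[Theorem 5.1]{GS}.

\begin{thm}\label{l2}
There is a constant $C$ such that $\chi_n(t)\le n^Ce^{-\lambda_nt}$ for all $n\ge4$ and $t\ge C\log n$.
\end{thm}

We begin with a general inequality. It is a form of the data processing inequality for R\'enyi divergences (see \cite{EH}).

\begin{lem}\label{holder}
Let $\pi$ be a positive probability measure on a finite set $\Omega$. Let $F:\Omega\to\Omega$ be a random map with $\bE\,\pi(F^{-1}(z))=\pi(z)$ for all $z$. Let $X$ be a random element of $\Omega$, and put $h(z)=\bP(F(X)=z)/\pi(z)$. Then, for every $\delta>0$,
\[
\sum_z\pi(z)h(z)^{1+\delta}\le\bE\Big[\pi\big(\{y:F(y)=F(X)\}\big)^{-\delta}\Big].
\]
\end{lem}

\begin{proof}
Put $b_z=\pi(F^{-1}(z))$, which is positive when $F(X)=z$. H\"older's inequality gives
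\[
\bP(F(X)=z)^{1+\delta}\le(\bE b_z)^{\delta}\;\bE\big[b_z^{-\delta};\,F(X)=z\big].
\]
Divide by $(\bE b_z)^\delta=\pi(z)^\delta$ and sum over $z$.
\end{proof}

Fix an integer $M\ge2$ so large that $\delta=1/(M-1)$ satisfies $(p^*)^{-4d\delta}\le2$. This choice is the only place where the size of $q$ matters.

\begin{prop}\label{weak}
Let $m=\lceil\log_2N\rceil$ and $s=\tau_{m+1}$. Then $\|P_s(x,\cdot)/\mu_n\|_{L^{1+\delta}(\mu_n)}\le3$ for every $x$.
\end{prop}

\begin{proof}
Start the chain from $x$ at time $-\Delta$, and let $F=F_{0,m}$. Then $X_0\subset Z_0$, and $F(X_0)$ has law $P_s(x,\cdot)$. Since $\mu_n$ is stationary, $F$ satisfies the hypothesis of Lemma \ref{holder}.

Let $K$ be the union of the clusters that meet level $m$, and let $L$ be the union of those among them that have at least $m$ sites. Set
\[
S=\{e:(e,0)\text{ belongs to }K\text{ or is adjacent to a site of }K\}.
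\]
Every site of $K$ on level $0$ or $1$ belongs to $L$. Therefore $|S|\le4d|L|$.

We claim that $F(y)=F(X_0)$ for \emph{every} configuration $y$ that agrees with $X_0$ on $S$. To see this, replace $Z_0$ by $Z_0\cup y$. The added edges lie outside $S$, so no newly occupied site is adjacent to $K$. Thus $K$ is still a union of clusters. Since $K_0\subset S$, the claim follows from Corollary \ref{local}(1).

Under $\mu_n$, given all other edges, an edge takes either state with probability at least $\min(p^*,1-p)=p^*$. Hence the configurations $y$ in the claim have total measure at least $(p^*)^{|S|}\ge(p^*)^{4d|L|}$. By Lemma \ref{holder} and the choice of $\delta$,
\[
\|P_s(x,\cdot)/\mu_n\|_{L^{1+\delta}(\mu_n)}^{1+\delta}\le\bE\,2^{|L|}.
\]

Let $\mathcal A$ be the collection of finite connected sets of at least $m$ sites that meet level $m$. Almost surely, $L$ is a finite disjoint union of occupied members of $\mathcal A$. Summing over all finite families $\mathcal F\subset\mathcal A$ of disjoint sets, and using Lemma \ref{count}, we obtain
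\[
\bE\,2^{|L|}\le\sum_{\mathcal F}\prod_{A\in\mathcal F}(2\rho)^{|A|}
\le\exp\Big(\sum_{A\in\mathcal A}(2\rho)^{|A|}\Big)\le\exp(N2^{-m})\le3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{l2}]
Write $\|T\|_{a\to b}$ for the norm of a linear operator from $L^a(\mu_n)$ to $L^b(\mu_n)$, with complex scalars. The Riesz--Thorin theorem \cite[Theorem 1.1.1]{BL} states that $\log\|T\|_{a\to b}$ is a convex function of $(1/a,1/b)\in[0,1]^2$.

The exponents $M$ and $1+\delta$ are conjugate, so Proposition \ref{weak} gives $\|P_s\|_{M\to\infty}\le3$. As $P_s$ is self-adjoint, also $\|P_s\|_{1\to1+\delta}\le3$. These bounds correspond to the points $(1/M,0)$ and $(1,1-1/M)$. Interpolating between them, with $M/0=\infty$, we get
\[
\|P_s\|_{M/i\,\to\,M/(i-1)}\le3\qquad(i=1,\dots,M).
\]
Composing these $M$ bounds yields $\|P_{Ms}\|_{1\to\infty}\le3^M$. In other words, $P_{Ms}(x,y)\le3^M\mu_n(y)$ for all $x,y$, and so $\chi_n(Ms)\le3^M$. By \eqref{std} and $\lambda_n\le1$,
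\[
\chi_n(t)\le3^Me^{Ms}e^{-\lambda_nt}\qquad(t\ge Ms).
\]
Since $Ms\le C\log n$, the theorem follows.
\end{proof}

\section{Reduction to a product chain, and a lower bound}\label{s:prod}

From now on, let
\begin{equation}\label{scales}
\ell=\lceil2\log_2N\rceil,\qquad r=40\ell^2,\qquad j=\lceil\log_2(2|E_r|)\rceil .
\end{equation}
Thus $2^{-\ell}\le N^{-2}$, $r=\Theta(\log^2n)$ and $j=O(\log\log n)$. We take $n$ large enough that $j\le\ell$ and $r\le n$.

\begin{thm}\label{red}
For every $m\ge0$,
\begin{enumerate}
\item $d_n(\tau_{m+j+1})\le2\sqrt N\,\chi_r(\tau_m)+4/N$;
\item $d_n(\tau_m)\ge1-64|E_r|/(Nu_n(m)^2)$.
\end{enumerate}
\end{thm}

\subsection{Sparsity of the update support}
Define
\[
D=\{e\in E_n:|\cC(e,m+j)|\ge j\}.
\]
An edge $e$ lies in $D$ exactly when some connected set of $j$ sites containing $(e,m+j)$ is occupied. This event has probability at most $2^{-j}$, and it depends only on the updates in $B(e,j)$ after time $\tau_m$.

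Link two edges of $D$ if their distance is at most $4\ell$, and call the resulting connected classes \emph{islands}. We say that $D$ is \emph{sparse} if every island has diameter at most $8\ell^2$.

\begin{lem}\label{sparse}
The set $D$ is sparse with probability at least $1-1/N$.
\end{lem}

\begin{proof}
If $D$ is not sparse, there is a sequence in $D$, with steps of length at most $4\ell$, that starts at some edge $e$ and leaves $B(e,8\ell^2)$. For $a=0,\dots,\ell-1$, let $f_a$ be its first term at distance at least $8a\ell$ from $e$. That distance is less than $8a\ell+4\ell$. So the $f_a$ lie in $B(e,8\ell^2)$, a set of at most $|E_r|$ edges, and their mutual distances exceed $4\ell>2j$.

For fixed edges this far apart, the events $\{f_a\in D\}$ are independent. A union bound over $e,f_0,\dots,f_{\ell-1}$ gives probability at most $N(|E_r|2^{-j})^\ell\le N2^{-\ell}\le1/N$.
\end{proof}

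\subsection{Proof of part (1): upper bound}
Start the chain from $x$ at time $-\Delta$, and write $F=F_{m,m+j}$. Then $F(X_{\tau_m})$ has law $P_{\tau_{m+j+1}}(x,\cdot)$. Let $G$ be the event that $D$ is sparse and every cluster meeting level $m$ has fewer than $\ell$ sites. Lemmas \ref{count} and \ref{sparse} give $\bP(G^c)\le2/N$.

Let $A_i$ and $A_i^+$ be the sets of edges within distance $\ell$ and $2\ell$, respectively, of the $i$th island. The sets $A_i^+$ are disjoint. Put $A=\bigcup_iA_i$.

\smallskip\noindent\emph{Step 1: only the state on $A$ matters.}
Let $K$ be the union of the clusters meeting level $m+j$. If $f\in K_m$, then $(f,m)\in\cC(e,m+j)$ for some $e$. This cluster meets at least $j+1$ levels, so $e\in D$. On $G$ it has fewer than $\ell$ sites, so $\dist(e,f)<\ell$. Hence $K_m\subset A$ on $G$, and Corollary \ref{local}(1) gives
\begin{equation}\label{support}
F(X_{\tau_m})=F(X_{\tau_m}\cap A)\qquad\text{on }G.
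\end{equation}

\smallskip\noindent\emph{Step 2: each island gets its own torus.}
Suppose that $D$ is sparse. Each $A_i^+$ then lies in a ball of radius $10\ell^2=r/4$ centered in its island. Identify that ball with a ball in a separate copy of $\Lambda_r$, by a rule depending only on $D$. Copy $X_0$, $Z_0$ and the updates on $A_i^+$ to this small torus. Its other edges start closed, are left out of $Z_0$, and receive fresh independent updates. Let $Y^i$ be the resulting FK-dynamics on $\Lambda_r$, and let the $W^i$ be fresh independent samples from $\mu_r$. Define two subsets of $E_n$ by
\[
Y=\bigcup_i\,(Y^i_{\tau_m}\cap A_i),\qquad W=\bigcup_i\,(W^i\cap A_i).
\]
If $D$ is not sparse, set $Y=W=\emptyset$.

For $e\in A_i$ we have $B(e,\ell)\subset A_i^+$. So Corollary \ref{local}(2) shows that $Y=X_{\tau_m}\cap A$ on $G$. With \eqref{support}, this gives
\begin{equation}\label{couple}
\bP\big(F(X_{\tau_m})\ne F(Y)\big)\le2/N .
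\end{equation}

\smallskip\noindent\emph{Step 3: the product chain is close to equilibrium.}
Condition on the updates of $\Lambda_n$ outside the time interval $(0,\tau_m]$. This fixes $X_0$, $D$ and $F$. If $D$ is sparse, the $Y^i$ are now at most $N$ independent chains with deterministic initial states, because the $A_i^+$ are disjoint. Let $\nu_i$ be the conditional law of $Y^i_{\tau_m}$.

Pinsker's inequality states that $2\|\nu-\pi\|_{\TV}^2\le\sum_z\nu(z)\log(\nu(z)/\pi(z))$. Applying it to product measures, and using $\log a\le a-1$, we find
\[
2\Big\|\bigotimes_i\nu_i-\bigotimes_i\mu_r\Big\|_{\TV}^2
\le\sum_i\sum_z\nu_i(z)\Big(\frac{\nu_i(z)}{\mu_r(z)}-1\Big)\le N\chi_r(\tau_m)^2 .
\]
Under the conditioning, $F(Y)$ and $F(W)$ are the same function of $(Y^i_{\tau_m})_i$ and $(W^i)_i$, respectively. Their conditional laws, and hence their laws, are therefore within $\sqrt N\chi_r(\tau_m)$ in total variation.

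By \eqref{couple}, $P_{\tau_{m+j+1}}(x,\cdot)$ is within $\sqrt N\chi_r(\tau_m)+2/N$ of the law of $F(W)$. That law does not depend on $x$. Part (1) follows from the triangle inequality and $d_n\le\bar d_n$. \qed

\subsection{Proof of part (2): lower bound}
Let $X$ be either $X^+$ or $X^-$. Let $\xi_e$ be the state of $e$ at time $\tau_m$ when the dynamics is run on the graph $B(e,\ell)$ alone, with the same initial state and updates there. By Corollary \ref{local}(2) and Lemma \ref{count}, $\bP(\xi_e\ne X_{\tau_m}(e))\le N^{-2}$.

If $\dist(e,f)>2\ell$, then $\xi_e$ and $\xi_f$ are independent, so $|\Cov(X_{\tau_m}(e),X_{\tau_m}(f))|\le4N^{-2}$. Since $|B(e,2\ell)|\le|E_r|$, the number of open edges satisfies
\[
\Var|X_{\tau_m}|\le N|E_r|+4\le2N|E_r| .
\]
This holds for every $m$. Letting $m\to\infty$ gives the same bound under $\mu_n$.

Write $u=u_n(m)$. The means of $|X^+_{\tau_m}|$ and $|X^-_{\tau_m}|$ differ by $Nu$. So for one choice of $X$, the mean $b=\bE|X_{\tau_m}|$ differs from the mean under $\mu_n$ by at least $Nu/2$. Put $\eta=32|E_r|/(Nu^2)$. By Chebyshev's inequality, the set $\{x:\big||x|-b\big|<Nu/4\}$ has probability at least $1-\eta$ under the law of $X_{\tau_m}$, and at most $\eta$ under $\mu_n$. The law of $X_{\tau_m}$ is a mixture of the laws $P_{\tau_m}(x,\cdot)$, so $d_n(\tau_m)\ge1-2\eta$. \qed

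\section{Proof of main result}\label{s:main}

Lemma \ref{dis}(1), Theorem \ref{l2} and \eqref{std} give
\begin{equation}\label{two}
n^{-C}e^{-\lambda_n\tau_m}\le u_n(m)\le n^Ce^{-\lambda_n\tau_m}\qquad(n\ge4,\ m\ge0).
\end{equation}
For times $\tau_m<C\log n$, which Theorem \ref{l2} does not cover, the upper bound holds because $u_n(m)\le1$ and $\lambda_n\le1$.

\begin{prop}\label{gap}
The limit $\lambda_\infty=\lim_n\lambda_n$ exists and is positive, and $|\lambda_n-\lambda_\infty|\le Cn^{-1}\log n$.
\end{prop}

\begin{proof}
Let $n\le n'\le2n$ with $n$ large, and take $m=\lfloor n/(10\Delta)\rfloor$. By \eqref{two}, $u_n(m)\ge n^{-C}e^{-n/10}$. This is much larger than $2^{1-n/4}$, so Lemma \ref{dis}(3) gives $\frac12\le u_{n'}(m)/u_n(m)\le2$. Taking logarithms in \eqref{two} for both $n$ and $n'$, we get $|\lambda_n-\lambda_{n'}|\tau_m\le C\log n$. Thus
\[
|\lambda_n-\lambda_{n'}|\le Cn^{-1}\log n .
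\]
Summing over the scales $n,2n,4n,\dots$ extends this bound, with a larger $C$, to all $n'\ge n$. So the sequence converges at the stated rate. Its limit is positive by Lemma \ref{dis}(2).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For a constant $a>0$, let $m_\pm=\lfloor(t_n\pm a\log\log n)/\Delta\rfloor$. Since $r=\Theta(\log^2n)$, Proposition \ref{gap} gives $|\lambda_r-\lambda_\infty|\tau_{m_\pm}\to0$. Also $\sqrt Ne^{-\lambda_\infty t_n}=\sqrt d$. Therefore
\begin{equation}\label{scale}
\sqrt N\,e^{-\lambda_r\tau_{m_\pm}}=\Theta\big((\log n)^{\mp a\lambda_\infty}\big).
\end{equation}
In the next two displays $n$ is large, and $C$ does not depend on $a$.

As $\tau_{m_+}/\log r\to\infty$, Theorem \ref{l2} applies on $\Lambda_r$ at time $\tau_{m_+}$. With Theorem \ref{red}(1) and \eqref{scale}, it gives
\[
d_n(\tau_{m_++j+1})\le(\log n)^{C-a\lambda_\infty}+4/N .
\]
In the other direction, Lemma \ref{dis}(3), \eqref{two} on $\Lambda_r$, and \eqref{scale} give
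\[
\sqrt N\,u_n(m_-)\ge\sqrt N\big(u_r(m_-)-2^{1-r/4}\big)\ge(\log n)^{a\lambda_\infty-C}-1/N .
\]
Choose $a$ with $a\lambda_\infty>C+d$. Then $d_n(\tau_{m_++j+1})\to0$. Since $|E_r|=O((\log n)^{2d})$, Theorem \ref{red}(2) shows that $d_n(\tau_{m_-})\to1$. Both of these times equal $t_n+O(\log\log n)$, and $d_n$ is non-increasing. This proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{AD} D. Aldous and P. Diaconis. Shuffling cards and stopping times. \emph{Amer. Math. Monthly} 93 (1986), 333--348.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om. \emph{Interpolation Spaces: An Introduction}. Springer, 1976.

\bibitem{BS} A. Blanca and A. Sinclair. Random-cluster dynamics in $\Z^2$. \emph{Probab. Theory Related Fields} 168 (2017), 821--847.

\bibitem{CS} G.-Y. Chen and L. Saloff-Coste. The cutoff phenomenon for ergodic Markov processes. \emph{Electron. J. Probab.} 13 (2008), 26--78.

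\bibitem{EH} T. van Erven and P. Harremo\"es. R\'enyi divergence and Kullback--Leibler divergence. \emph{IEEE Trans. Inform. Theory} 60 (2014), 3797--3820.

\bibitem{FFG} R. Fern\'andez, P. A. Ferrari and N. L. Garcia. Loss network representation of Peierls contours. \emph{Ann. Probab.} 29 (2001), 902--937.

\bibitem{GS} S. Ganguly and I. Seo. Information percolation and cutoff for the random-cluster model. \emph{Random Structures Algorithms} 57 (2020). Numbering as in arXiv:1812.01538.

\bibitem{GhS} R. Gheissari and A. Sinclair. Spatial mixing and the random-cluster dynamics on lattices. \emph{Random Structures Algorithms} 64 (2024).

\bibitem{Gr} G. Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{HS} M. Harel and Y. Spinka. Finitary codings for the random-cluster model and other infinite-range monotone models. \emph{Electron. J. Probab.} 27 (2022).

\bibitem{LP} D. A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.

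\bibitem{LS1} E. Lubetzky and A. Sly. Cutoff for the Ising model on the lattice. \emph{Invent. Math.} 191 (2013), 719--755.

\bibitem{LS2} E. Lubetzky and A. Sly. Information percolation and cutoff for the stochastic Ising model. \emph{J. Amer. Math. Soc.} 29 (2016), 729--774.

\bibitem{MP} J. Miller and Y. Peres. Uniformity of the uncovered set of random walk and cutoff for lamplighter chains. \emph{Ann. Probab.} 40 (2012), 535--577.

\bibitem{NS} D. Nam and A. Sly. Cutoff for the Swendsen--Wang dynamics on the lattice. \emph{Ann. Probab.} 47 (2019), 3705--3761.

\bibitem{PS} F. Pedrotti and J. Salez. The local product condition implies cutoff. arXiv:2607.05345, 2026.

\bibitem{SY} A. Sly and S. Yang. Information percolation and cutoff for Potts Glauber dynamics. arXiv:2608.26259, 2026.

\end{thebibliography}

\end{document}
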